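\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\def\eps{\varepsilon}
\def\Prob{{\sf P}}
\def\Ex{{\sf E}}
\def\one{\mathbf 1}
\def\bQ{\bar Q}

\begin{document}
\title{Universal Hypothesis Testing Against Finite-State Sources:\\ Exact Sample Size and Generalized Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal test can detect a memoryless alternative on $m$ symbols from about $\sqrt m$ samples, far fewer than are needed to learn it. This paper determines what remains of this saving when the alternative has memory. The null hypothesis is a nearly uniform i.i.d.\ source. The alternative is an unknown source with $S$ states whose R\'enyi divergence of order $1/2$ from the null is at least $\eps$ per symbol. We let $S\to\infty$ and allow $m$ to vary with $S$ in any way. We prove the following.

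(i) For unifilar alternatives and small $\eps$, the critical sample size is $n=(1+o(1))(m-1)S\log S/\eps$. Below it no test beats guessing, and above it both error probabilities vanish. Detection therefore costs the full description length of the machine.

(ii) Above the critical size, the optimal trade-off between false alarm and missed detection is $\log(1/P_F)+\log(1/P_M)\sim n\eps-(m-1)S\log S$.

(iii) For hidden Markov alternatives and small fixed $\eps$, the critical size is $\Theta(mS^2)$ when $m\ge S^{\Omega(1)}$. For a fixed alphabet it is $S^{2-\Theta(\eps)}$.
\end{abstract}

\section{Introduction}

This paper studies how long a source must be observed before one can tell that it has memory. A motivating example is the testing of a random number generator.

A sequence $X_1,\dots,X_n$ with values in $[m]=\{1,\dots,m\}$ is observed. Under the null hypothesis it is i.i.d.\ with a known law. Under the alternative it is produced by a device with $S$ internal states, and nothing is known about the device except that its output is at distance at least $\eps$ from the null. We seek a test with small probabilities of false alarm $P_F$ and missed detection $P_M$.

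For $S=1$ this is the problem of Paninski \cite{pan} and of Huang and Meyn \cite{hm}. Coincidences appear after about $\sqrt m$ samples, and they suffice for detection. There is thus a wide \emph{small sample} regime in which the alternative can be detected but not estimated. Huang and Meyn found the right normalization of $\log P_F$ and $\log P_M$ in this regime, and the exact region of the resulting generalized error exponents.

For $S>1$ the classical test tries to compress the data. It succeeds once the total divergence $n\eps$ exceeds the description length of the device. The case $S=1$ suggests that a better test might need only the square root of this length. We show that for unifilar sources with many states no such test exists. Even the leading constant cannot be improved.

\subsection{Related work}

Consider first a \emph{fixed number of parameters}. Hoeffding \cite{hoe} proved that the generalized likelihood ratio test (GLRT) has optimal error exponents for memoryless sources. Ziv \cite{ziv88,ziv90}, Gutman \cite{gut}, and Ziv and Merhav \cite{zm} developed universal tests for Markov and finite-state sources, several of them based on data compression. In this limit the cost of not knowing the alternative does not appear in the exponents.

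Next consider \emph{memoryless sources on a large alphabet}. The results of \cite{pan,hm} have been extended to non-uniform nulls \cite{vv}, to all confidence levels \cite{dgpp}, and to sharp constants in further regimes \cite{gp,dang,kip}.

Now consider \emph{sources with many states}.
\begin{enumerate}
\item[a)] When the state is observed, the square-root saving persists. A symmetric Markov chain on $m$ states has order $m^2$ parameters, yet at fixed separation it can be tested from $\widetilde O(m)$ steps \cite{ddg,cb}. See \cite{fw} for reversible chains.
\item[b)] When the state is not observed, the results known to us concern learning and prediction. The VC dimension of $S$-state automata is $(m-1+o(1))S\log_2S$ \cite{it}. Parity constraints make probabilistic automata computationally hard to learn, under standard assumptions \cite{kea}. Prediction risks for hidden Markov models are obtained in \cite{hjw}. Nearly uncorrelated families of automata on polynomially large alphabets are constructed in \cite{gia}, by running two automata on a common random input.
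\end{enumerate}
A lower bound for learning does not imply one for testing, as the case $S=1$ shows. To our knowledge, even the order of the critical sample size was unknown for both classes considered here.

\subsection{Our contributions}

The proper normalization for unifilar sources is
\begin{equation}\label{e:r}
r=r(S,m):=(m-1)S\log S .
\end{equation}
To first order, this is the logarithm of the number of next-state functions, counted up to relabeling of the states. Following \cite{hm}, define
\[
J_F:=-\limsup_{S\to\infty}\frac{\log P_F}{r},\qquad J_M:=-\limsup_{S\to\infty}\frac{\log P_M}{r}.
\]
Suppose that $n\eps/r\to\tau$.
\begin{enumerate}
\item The main result is a strong converse. If $\tau<1$ and $\eps$ is below a constant, every test has $P_F+P_M\ge1-o(1)$. The result is uniform in $m$, so a constant number of states already raises the sample size from order $\sqrt m$ to order $m$.
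\item If $\tau>1$, the achievable pairs of positive exponents are exactly those with $J_F+J_M\le\tau-1$. For the uniform null this holds for every fixed $\eps<\log m$.
\item A hidden Markov source has order $mS^2$ parameters, and on large alphabets this many samples are necessary and sufficient. On a fixed alphabet the sample size is $S^{2-\Theta(\eps)}$. A saving is possible there, but its exponent vanishes with $\eps$.
\end{enumerate}

\subsection{Overview of the approach}

Achievability for unifilar sources follows from the method of types. The converses use mixtures of alternatives, as in \cite{pan,hm}. The difficulty is to hide $r$ nats in a machine with $S$ states. Almost every transition must then be chosen freely, so no memory is left over for an algebraic masking scheme.

We use a cascade of random permutations and follow two such cascades driven by the same letters. Their correlation contracts at each layer unless one layer is close to a relabeled copy of the other. This rigidity comes from the expansion of random permutations acting on pairs. The argument is related to Pisier's separation of quantum expanders \cite{pis}. Here it is needed for permutations and with a stability estimate that is linear in the contraction, since this gives the exact constant at fixed $\eps$.

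\subsection{Organization of the paper}

Section~\ref{s:model} gives the model. Section~\ref{s:main} contains the main theorems and the worst-case sources. Section~\ref{s:small} treats very small $\eps$, and Section~\ref{s:hmm} treats hidden Markov sources. Section~\ref{s:concl} concludes. The remaining proofs are in the appendices.

\section{Models and Preliminaries}\label{s:model}

Logarithms are natural. The null law $P$ is i.i.d.\ with marginal $p$, and we write $P$ for its restriction to words of any length. A \emph{null letter} is an independent draw from $p$. Put $H_\infty=-\log\max_ap_a$.

\begin{assumption}\label{a:p}
For a constant $\kappa\in(0,1]$, we have $\kappa/m\le p_a\le1/(\kappa m)$ for all $a\in[m]$, where $m\ge2$.
\end{assumption}
This is assumed throughout. It implies $H_\infty\ge\max\{\kappa/2,\log(\kappa m)\}$.

A source with $S$ states consists of an initial state $s_0$ and a kernel $q(a,s'|s)$. Its law is
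\[
Q(x_1^n)=\sum_{s_1,\dots,s_n}\prod_{t=1}^nq(x_t,s_t|s_{t-1}).
\]
These are the \emph{hidden Markov} sources, and their class is $\mathcal H_S$. The source is \emph{unifilar} if $s_t=f(s_{t-1},x_t)$ for some next-state function $f$. The class of unifilar sources is $\mathcal U_S$. The tester does not know $s_0$, $f$ or $q$.

The distance is the R\'enyi divergence of order $1/2$ per symbol,
\[
d_n(Q,P)=-\frac2n\log\sum_{x\in[m]^n}\sqrt{P(x)Q(x)}.
\]
It is a finite-horizon form of the distance used for Markov chains in \cite{ddg}. Except in Section~\ref{s:hmm}, the alternative is
\[
\mathcal Q_n=\{Q\in\mathcal U_S:d_n(Q,P)\ge\eps\}.
\]
For a test $\phi:[m]^n\to\{0,1\}$, let $P_F=P\{\phi=1\}$ and $P_M=\sup_{Q\in\mathcal Q_n}Q\{\phi=0\}$. All limits are taken as $S\to\infty$, and $m,p,\eps,n$ may depend on $S$.

Markov's inequality and the Cauchy--Schwarz inequality give three standard bounds:
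\begin{align}
Q\{Q(x)<e^yP(x)\}&\le e^{(y-nd_n(Q,P))/2},\label{e:markov}\\
nd_n(Q,P)&\ge-\log P(\operatorname{supp}Q),\label{e:supp}\\
P_F+P_M&\ge1-d_{TV}(\bQ,P)\ge1-\tfrac12\Bigl(\sum_x\frac{\bQ(x)^2}{P(x)}-1\Bigr)^{1/2},\label{e:lecam}
\end{align}
where $\bQ$ is any mixture of alternatives.

\subsection{Reading and writing numbers}

Our sources are built from stages that convert between numbers and words. They use the interval method of \cite{hh}. We count the states from which a stage emits a letter; its last transition enters the next stage.

\begin{lemma}\label{l:rw}
Let $b\ge2$ and $j$ be integers with $e^{-jH_\infty}\le1/b$.
\begin{enumerate}
\item[(a)] There are functions $\ell_c:[m]^j\to[0,b]$, $c\in\{0,\dots,b-1\}$, such that
\[
\Ex_P\ell_c=1,\quad \frac1b\sum_c\ell_c\equiv1,\quad P\{\ell_c>0\}\le\frac3b,\quad P\{\ell_c=b\}\ge\frac1b-2e^{-jH_\infty}.
\]
For each $c$, a word with law $\ell_cP$ can be emitted with $3j$ unifilar states. The same holds for the law $(b-\ell_c)P/(b-1)$.
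\item[(b)] With $2bj$ unifilar states one can emit $j$ null letters and compute from them a number in $\{0,\dots,b-1\}$, each value of which has probability at most $2/b$.
\end{enumerate}
\end{lemma}
Emitting a word with law $\ell_cP$ is called \emph{writing} $c$, and (b) is called \emph{reading} a number. Writing a uniformly distributed number produces exactly $j$ null letters.

\begin{proof}
Assign to the words $y$ the usual nested intervals $I_y\subset[0,1)$ of length $P(y)$, in lexicographic order. Let $W_c=[c/b,(c+1)/b)$ and $\ell_c(y)=b|I_y\cap W_c|/|I_y|$. At each length, at most two intervals meet $W_c$ without being contained in it. This gives the displayed properties. After any other prefix of positive probability, the remaining letters are null letters under both laws. So three states per position suffice.

For (b), output the index of the $W_c$ that contains the left endpoint of $I_y$. At each length, fewer than $b$ prefixes have an interval that meets two of the $W_c$. For all other prefixes only the index has to be stored.
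\end{proof}

\section{Generalized Error Exponents and the Critical Sample Size}\label{s:main}

The following assumption is imposed in this section. It covers every fixed $\eps$.

\begin{assumption}\label{a:n}
$\eps=O(1)$, $\log(1/\eps)=o(\log S)$, and $n\eps/r\to\tau\in(0,\infty)$.
\end{assumption}

\begin{theorem}[Achievability]\label{t:ach}
Let $\tau>1$. For every $\beta\in(0,\tau-1)$ there is a test with $J_M\ge\beta$ and $J_F\ge\tau-1-\beta$. This holds for an arbitrary null law $P$ on $[m]^n$.
\end{theorem}

\begin{theorem}[Converse]\label{t:conv}
Suppose that $\limsup\eps/H_\infty<1$. Every test with $J_F>0$ and $J_M>0$ satisfies
\[
J_F+J_M\le\tau-1 .
\]
\end{theorem}

These theorems identify the region of exponents. They leave open whether a test with zero exponents can be consistent at a much smaller sample size. The main theorem rules this out.

\begin{theorem}[Strong converse]\label{t:strong}
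Let $\eps\le\eps_0:=\kappa^4/(2\cdot10^5)$. If $\tau<1$, then every test satisfies
\[
\liminf_{S\to\infty}\,(P_F+P_M)\ge1 .
\]
\end{theorem}

Thus the least value of $P_F+P_M$ falls from $1$ to $0$ at
\[
n=(1+o(1))\,\frac{(m-1)S\log S}{\eps}.
\]

The constant $\eps_0$ has not been optimized, but some restriction on $\eps$ is necessary. Take $m$ fixed, $p$ uniform and $\eps=\log m$. Every alternative is then a point mass on one of at most $S^2m^S$ eventually periodic sequences, and $2S$ samples suffice.

\subsection{Worst-case sources}\label{s:worst}

Let $k=1$ if $m\ge3$ and $k=2$ if $m=2$. There are $U=m^k\ge3$ words $u$ of length $k$. Their null probabilities $\omega_u$ satisfy $\kappa^2/U\le\omega_u\le1/(\kappa^2U)$. A \emph{layer} of width $Z$ is a tuple $\pi=(\pi_u)$ of $U$ permutations of $\{0,\dots,Z-1\}$.

Fix $b$ dividing $Z$, a length $j$ as in Lemma~\ref{l:rw}, and layers $\pi_1,\dots,\pi_{w+2}$. The source emits independent blocks, each generated as follows.
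\begin{enumerate}
\item Read a number $z_0\in\{0,\dots,b-1\}$.
\item For $t=1,\dots,w+2$, emit a word $u_t$ of $k$ null letters and set $z_t=\pi_{t,u_t}(z_{t-1})$.
\item Write the number $z_{w+2}\bmod b$.
\end{enumerate}
A block has length $T=2j+k(w+2)$. The source is unifilar, and its number of states is at most
\begin{equation}\label{e:states}
(w+2)Z\frac{U-1}{m-1}+5bj .
\end{equation}

Identify permutations with their matrices, and let $\|\cdot\|$ be the Frobenius norm. Let $\mathcal V$ be the space of real $Z\times Z$ matrices orthogonal to both $I$ and $\one\one^T$. Put $\gamma=\kappa^2/25$. A layer is \emph{expanding} if
\begin{equation}\label{e:exp}
\Bigl\|\sum_u\omega_u\pi_uX\pi_u^T\Bigr\|^2\le(1-\gamma)\|X\|^2\qquad\text{for all }X\in\mathcal V .
\end{equation}

\begin{lemma}\label{l:exp}
If $Z$ exceeds an absolute constant, a uniformly random layer is expanding with probability at least $1/100$.
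\end{lemma}

The proof is in Appendix~\ref{x:strong}. The next lemma is the source of the exact constant. Set
\[
\theta=(U-1)Z\log Z,\qquad C_1=\frac{120}{\gamma\kappa^2}=\frac{3000}{\kappa^4}.
\]

\begin{lemma}[Rigidity]\label{l:rigid}
Let $\pi$ be an expanding layer. Let $B$ be a matrix with $\|B\|=1$ and $B\one=B^T\one=0$. For a uniformly random layer $\pi'$, put
\[
\delta=1-\Bigl\|\sum_u\omega_u\pi_uB\pi_u'^T\Bigr\|^2 .
\]
Then $\Prob\{\delta\le x\}\le\exp\{-(1-C_1x)\theta+2UZ\}$ for every $x\ge0$.
\end{lemma}

\begin{proof}
We may assume $x<1/C_1\le\gamma/4$. Consider any $\pi'$ with $\delta\le x$. With $B_u=\pi_uB\pi_u'^T$ and $\bar B=\sum_u\omega_uB_u$, we have
\begin{equation}\label{e:var}
\sum_u\omega_u\|B_u-\bar B\|^2=\delta\le x .
\end{equation}

We first show that $B$ is close to a multiple of an orthogonal map on $\one^\perp$. Let $A=(BB^T)^{1/2}$, so that $(B_uB_u^T)^{1/2}=\pi_uA\pi_u^T$. The Araki--Yamagami inequality \cite{ay} states that
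\[
\|(XX^T)^{1/2}-(YY^T)^{1/2}\|^2\le2\|X-Y\|^2 .
\]
Apply it to \eqref{e:var}. Since the mean minimizes the mean square distance,
\[
1-\Bigl\|\sum_u\omega_u\pi_uA\pi_u^T\Bigr\|^2\le2x .
\]
Let $L=I-\one\one^T/Z$. Since $A\one=0$, we can write $A=\alpha L+A'$ with $A'\in\mathcal V$. Conjugation by a permutation fixes $L$ and preserves $\mathcal V$. So \eqref{e:exp} gives
\[
\|A'\|^2\le2x/\gamma\le\tfrac12,\qquad \alpha^2(Z-1)=1-\|A'\|^2\ge\tfrac12 .
\]
The polar decomposition on $\one^\perp$ gives $B=AO$, where $O$ is orthogonal, fixes $\one$, and depends only on $B$. Hence $\|B-\alpha(O-\one\one^T/Z)\|^2\le2x/\gamma$.

We next show that one of the $\pi'_u$ nearly determines the others. By \eqref{e:var}, some word $v$ has $\|B_v-\bar B\|^2\le x$, and then $\sum_u\omega_u\|B_u-B_v\|^2\le2x$. With $O_u=\pi_uO\pi_u'^T$,
\[
\alpha^2\sum_u\omega_u\|O_u-O_v\|^2\le2\cdot2x+8\cdot\frac{2x}\gamma\le\frac{20x}\gamma .
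\]
Now $\|O_u-O_v\|=\|\pi'_u-Y_u\|$, where $Y_u=O_v^T\pi_uO$ depends on $\pi'$ only through $v$ and $\pi'_v$. Let $\sigma_u$ be a permutation matrix nearest to $Y_u$. The permutations $\pi'_u$ and $\sigma_u$ differ at $\frac12\|\pi'_u-\sigma_u\|^2\le2\|\pi'_u-Y_u\|^2$ points. Summing over $u$, the total number of differences is at most
\[
2\cdot\frac U{\kappa^2}\cdot\frac{40Zx}\gamma\le C_1(U-1)Zx .
\]

Thus $\pi'$ is specified by $v$, by $\pi'_v$, by the positions of the differences, and by the values there. This gives at most $U\cdot Z!\cdot2^{UZ}e^{C_1x\theta}$ layers. Divide by $(Z!)^U$ and use $Z!\ge(Z/e)^Z$.
\end{proof}

\subsection{Sketch of the proofs}

For Theorem~\ref{t:strong}, draw two sources independently and run them on the same letters. Let $\Delta$ be the sum of the contractions $\delta$ over the first $w$ layers. The correlation of their likelihood ratios on one block is at most $2Ze^{-\Delta/2}$. Lemma~\ref{l:rigid} shows that $\Ex e^{-C_1\theta\Delta}\le e^{-(1-o(1))r}$. When $\eps\le\eps_0$, an increase in $\Delta$ loses more correlation than it gains probability. The correlated pairs therefore contribute no more than nearly identical pairs would, namely $e^{n\eps-r+o(r)}$. The last two layers make the estimate for the remaining pairs uniform in $m$.

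Theorem~\ref{t:conv} needs less, because events of probability $e^{-o(r)}$ do not affect the exponents. There we use a machine that writes out the entries of a random table, and we condition on no entry being repeated early.

\section{Extension to Small Separations}\label{s:small}

If $\eps$ is polynomially small in $S$, describing the emission probabilities accurately takes order $mS\log(1/\eps)$ nats. This is comparable to $r$. A test does not have to pay this part of the description length.

\begin{theorem}\label{t:small}
Suppose that $\eps\le\eps_0$, $\log\log(m/\eps)=o(\log S)$ and $n\eps/r\to\tau\in(0,\infty)$. If $\tau<1$, every test has $\liminf(P_F+P_M)\ge1$. If $\tau>1$, the GLRT with a suitable threshold has $P_F+P_M\to0$.
\end{theorem}

For fixed $m$, the critical sample size is therefore $(1+o(1))r/\eps$ for all $\eps$ between $\exp(-S^{o(1)})$ and $\eps_0$.

\section{Hidden Markov Alternatives}\label{s:hmm}

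In this section $\mathcal Q_n=\{Q\in\mathcal H_S:d_n(Q,P)\ge\eps\}$ and $\eps\le1$. Let $H(p)$ be the Shannon entropy of $p$.

\begin{theorem}[Strong converse]\label{t:hlow}
Let $j=\lceil\log S/H_\infty\rceil$. Suppose that $\eps\le H_\infty/30$ and $\log(1/\eps)=o(\log S)$. There is a constant $c=c(\kappa)>0$ such that every test has $\liminf(P_F+P_M)\ge1$ whenever
\[
S\le n\le\frac{c\,m\,S^{2-28\eps/H_\infty}}{\eps j^2}.
\]
\end{theorem}

\begin{theorem}[Achievability]\label{t:hup}
There is a test with $P_F+P_M\to0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $n\ge CmS^2\eps^{-1}\log(2/\eps)$, where $C$ is an absolute constant.
\item[(b)] $m$, $p$ and $\eps$ are fixed, and $n\ge S^\alpha$ for a constant $\alpha>\max\{1,\,2-\eps/H(p)\}$.
\end{enumerate}
\end{theorem}

Part (a) is the usual compression bound. The two theorems combine as follows.
\begin{enumerate}
\item If $\eps$ is fixed and $m\ge S^a$ for a fixed $a>0$, then $j$ and $S^{\eps/H_\infty}$ are bounded. The critical sample size is $\Theta(mS^2)$.
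\item If $m$, $p$ and a small $\eps$ are fixed, the critical sample size lies between $S^{2-28\eps/H_\infty-o(1)}$ and $S^{2-\eps/H(p)+o(1)}$.
\end{enumerate}

A hidden Markov source can consult a table with about $S^2$ entries, because it can draw half of the address at random as it changes state. It must then spend about $\log S$ letters revealing that half. On a fixed alphabet this limits how often the table is useful, and Theorem~\ref{t:hup}(b) exploits the limit.

\section{Conclusions and Discussions}\label{s:concl}

For unifilar sources with many states and small separation, a universal test must collect as much evidence as is needed to describe the next-state function. Every further nat can be spent on either error probability. We close with one consequence and the limits of the results.
\begin{enumerate}
\item The sources in Theorem~\ref{t:strong} emit i.i.d.\ blocks, and their Kullback--Leibler rate is at least $\eps$. For uniform $p$, their entropy rate is at most $\log m-\eps$. Estimating the entropy rate of an $S$-state unifilar source with error below $\eps/2$ therefore needs $(1-o(1))r/\eps$ samples.
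\item We have not determined the largest $\eps$ for which the strong converse holds.
\item For hidden Markov sources we have not determined the leading constant, the factor $\log(1/\eps)$, or the constant in the exponent $2-\Theta(\eps)$.
\item The converses assume a memoryless null. By Theorem~\ref{t:ach}, no other null needs more samples, to first order, against unifilar alternatives. We make no claim that the tests can be computed efficiently.
\end{enumerate}

\appendices
\section*{Organization of the Appendix}

Appendix~\ref{x:exp} proves Theorems~\ref{t:ach} and~\ref{t:conv}. Appendix~\ref{x:strong} proves Theorem~\ref{t:strong} and can be read independently. Appendix~\ref{x:small} builds on both to prove Theorem~\ref{t:small}. Appendix~\ref{x:hmm} uses only Section~\ref{s:model}. Inequalities involving the parameters are asserted for large $S$.

\section{Proofs of Theorem~\ref{t:ach} and Theorem~\ref{t:conv}}\label{x:exp}

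\subsection{Proof of Theorem~\ref{t:ach}}

Discard the unreachable states of a next-state function, and number the others in breadth-first order from $s_0$. The function is then determined by the number $S'\le S$ of its states, by the $S'-1$ pairs $(s,a)$ that discover a new state, and by its other $(m-1)S'+1$ values. So it suffices to consider a list of $F$ functions, where
\begin{equation}\label{e:F}
F\le S\,2^{mS}S^{(m-1)S+1}=e^{(1+o(1))r}.
\end{equation}

The test rejects every $x$ with $P(x)<m^{-n}e^{-n\eps}$. For each $f$ in the list, partition the other sequences into \emph{cells}. Two sequences are in the same cell if they have the same value of $\lfloor-\log P(x)\rfloor$ and the same counts $N_{sa}$ of letter $a$ emitted from state $s$. The number of cells is at most
\[
K=\bigl(1+n(\log m+\eps)\bigr)\binom{n+mS}{mS}=e^{o(r)},
\]
because $n/(mS)=S^{o(1)}$. The test also rejects each cell $\mathcal C$ of $f$ such that $Q(\mathcal C)\ge e^{-\beta r}/K$ for some $Q\in\mathcal Q_n$ with next-state function $f$. Clearly $P_M\le e^{-\beta r}$.

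On such a cell, $Q$ is constant and $P$ varies by a factor of at most $e$. Hence
\[
\sqrt{P(\mathcal C)Q(\mathcal C)/e}\le\sum_{x\in\mathcal C}\sqrt{P(x)Q(x)}\le e^{-n\eps/2}.
\]
Summing over the rejected cells gives $P_F\le e^{-n\eps}+FK^2e^{1+\beta r-n\eps}$. \qed

\subsection{A mixture for the converse}

\begin{proposition}\label{p:weak}
Under the assumptions of Theorem~\ref{t:conv}, there are a mixture $\bQ$ of members of $\mathcal Q_n$ and a probability measure $\nu$ on $[m]^n$ such that
\[
\nu\le e^{o(r)}\bQ,\qquad \nu\le e^{(\tau-1)_+r+o(r)}P .
\]
\end{proposition}

\begin{proof}
We first build a stage with $D$ states that emits $i$ null letters and computes one of $M$ addresses. Let $D_0=\lceil(\log S)^2/\eps\rceil$.
\begin{itemize}
\item If $m\le D_0$, take the least $i$ with $m^{i-1}\ge D_0$. The address is the whole word, so $M=m^i$ and $D=(M-1)/(m-1)$.
\item If $m>D_0$, take $i=2$. The address is the first letter modulo $D_0$ together with the second letter, so $M=mD_0$ and $D=D_0+1$.
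\end{itemize}
In both cases $D_0\le D=S^{o(1)}$, $i=o(\log S)$ and $M=(1+o(1))(m-1)D$. Every address has probability at least $\kappa^i/(2M)$. Put
\[
b=\Bigl\lfloor\frac S{D+3\eps^{-1}\log S}\Bigr\rfloor,\qquad
T=\Bigl\lfloor\frac{\log(b/3)-1}\eps\Bigr\rfloor,\qquad
j=\Bigl\lceil\frac{\log S}{H_\infty}\Bigr\rceil .
\]
Then $\log b\sim\log S$ and $bM\log b\sim r$. The condition on $\eps/H_\infty$ gives $T\ge i+j$.

In block $t$ the source holds a number $c_t\in\{0,\dots,b-1\}$. It writes $c_t$, emits $T-i-j$ null letters, generates an address $u_t$, and sets $c_{t+1}=g(c_t,u_t)$ for a table $g$. This takes at most $b(3T+D)\le S$ unifilar states. By \eqref{e:supp},
\begin{equation}\label{e:sep}
nd_n(Q,P)\ge\lfloor n/T\rfloor\log(b/3)\ge n\eps+n/T-\log b\ge n\eps .
\end{equation}

Draw $c_1$ and the entries of $g$ independently and uniformly. Let $\widetilde Q$ be the resulting joint law of the numbers $c_t$ and the letters in $N=\lceil n/T\rceil$ blocks. Let $\widetilde P$ be the joint law obtained when the $c_t$ are instead i.i.d.\ uniform. Under $\widetilde P$ the letters have law $P$.

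Put $N'=\min\{N,bM\}$, and let $\mathcal G$ be the event that the pairs $(c_t,u_t)$, $t\le N'$, are distinct. On $\mathcal G$ the two laws agree on the first $N'$ blocks. Each later block multiplies their ratio by at most $b$. Moreover,
\[
\widetilde Q(\mathcal G)=\widetilde P(\mathcal G)\ge\Bigl(\frac{\kappa^i}2\Bigr)^{bM}\frac{(bM)!}{(bM)^{bM}}=e^{-o(r)} .
\]
Let $\nu$ be the law of the first $n$ letters under $\widetilde Q(\cdot|\mathcal G)$. Both bounds follow, since $(N-N')\log b=(\tau-1)_+r+o(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conv}}

Fix $0<\beta<\min\{J_M,\tau\}$. Apply Proposition~\ref{p:weak} with $S-2$ states, $n-1$ letters, and the separation $\eps'$ given by $(n-1)\eps'=n\eps-\beta r+\log4$. This replaces $\tau$ by $\tau-\beta$.

Add two states to each source in the mixture. With probability $e^{-\beta r}$, the new initial state emits the letter $1$ and starts the old source. Otherwise it emits $2$ and enters a state that emits $2$ forever. The new source satisfies
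\[
\sum_x\sqrt{P(x)Q(x)}\le e^{-\beta r/2}e^{-(n-1)\eps'/2}+e^{-nH_\infty/2}\le e^{-n\eps/2},
\]
so it belongs to $\mathcal Q_n$.

Let $\nu'$ be the law of the letter $1$ followed by a sample from $\nu$. Then $\nu'\{\phi=0\}\le e^{\beta r+o(r)}P_M\to0$. Consequently,
\[
1-o(1)=\nu'\{\phi=1\}\le(m/\kappa)\,e^{(\tau-\beta-1)_+r+o(r)}P_F .
\]
As $J_F>0$, this gives $J_F+\beta\le\tau-1$. Letting $\beta$ increase shows that $J_F+\min\{J_M,\tau\}\le\tau-1$, which implies the claim. \qed

\section{Proof of Theorem~\ref{t:strong}}\label{x:strong}

\subsection{Proof of Lemma~\ref{l:exp}}

We use the following result of Bordenave and Collins \cite{bc} on tensor squares of random permutations. For independent uniform permutations $\sigma_1,\sigma_2$, the norm on $\mathcal V$ of the map $X\mapsto\sum_{i=1,2}(\sigma_iX\sigma_i^T+\sigma_i^TX\sigma_i)$ tends to $2\sqrt3$ in probability as $Z\to\infty$. (A spectral gap was proved earlier in \cite{fjrst}.) In particular, with probability tending to one,
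\[
\langle X,\sigma_1X\sigma_1^T\rangle+\langle X,\sigma_2X\sigma_2^T\rangle\le\tfrac74\|X\|^2\qquad\text{for all }X\in\mathcal V .
\]
Take three independent uniform permutations and factor out one of them. On the event above, the average of the three conjugations has squared norm at most $(3+\frac72+2)/9=17/18$ on $\mathcal V$. Its expected squared norm is thus at most $0.95$ for large $Z$.

The uniform average of $U\ge3$ conjugations is an average over triples, so the same bound holds for it by convexity. By Markov's inequality, its squared norm is at most $0.96$ with probability at least $1/96$. The $\omega$-average is a convex combination of the uniform average, with weight $\kappa^2$, and a contraction. This gives \eqref{e:exp}. \qed

\subsection{Correlation between two sources}

Define a prior on the sources of Section~\ref{s:worst} by drawing the layers independently. The first $w$ layers are uniform among expanding layers, and the last two are uniform. Draw two independent sources, with layers $(\pi_t)$ and $(\pi'_t)$ and block laws $Q$ and $Q'$. Define $R$ by
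\[
1+R=\sum_{x\in[m]^T}\frac{Q(x)Q'(x)}{P(x)} .
\]
If $NT\ge n$, the data processing inequality shows that the mixture $\bQ$ satisfies
\begin{equation}\label{e:second}
\sum_{x\in[m]^n}\frac{\bQ(x)^2}{P(x)}\le\Ex(1+R)^N .
\end{equation}

Feed the same null letters to both machines. Let $M_t$ be the joint law of $(z_t,z'_t)$, viewed as a matrix, and let $B_t=LM_tL$ with $L=I-\one\one^T/Z$. Then
\[
B_t=\sum_u\omega_u\pi_{t,u}B_{t-1}\pi_{t,u}'^T,\qquad \|B_0\|^2\le\|M_0\|^2\le2/b .
\]
Let $\lambda_t=\|B_t\|/\|B_{t-1}\|\in[0,1]$, with $\lambda_t=0$ if $B_{t-1}=0$. Put $\delta_t=1-\lambda_t^2$ and $\Delta=\sum_{t\le w}\delta_t$.

\begin{proposition}\label{p:corr}
For $Z$ larger than an absolute constant:
\begin{enumerate}
\item[(a)] $|R|\le\min\{b,\ 2Ze^{-\Delta/2}\lambda_{w+1}\lambda_{w+2}\}$.
\item[(b)] $\Ex e^{-C_1\theta\Delta}\le\exp\{-w\theta+3wUZ\}$.
\item[(c)] $\Ex\exp\{s\kappa^2U(\lambda_{w+1}^2+\lambda_{w+2}^2)/4\}\le9^s$ for $0\le s\le1$.
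\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $G(z,z')=\Ex_P[\ell_{z\bmod b}\,\ell_{z'\bmod b}]$, so that $1+R=\langle G,M_{w+2}\rangle$. By Lemma~\ref{l:rw}, $G$ is symmetric, its entries lie in $[0,b]$, and its rows sum to $Z$. Hence $|R|\le b$, $\|G\|^2\le bZ^2$, and $G-\one\one^T=LGL$. It follows that
\[
|R|=|\langle G,B_{w+2}\rangle|\le\sqrt2\,Z\prod_t\lambda_t .
\]
Now use $\lambda_t\le e^{-\delta_t/2}$.

(b) Fix $t\le w$, and condition on the first source and on $\pi'_1,\dots,\pi'_{t-1}$. Lemmas~\ref{l:exp} and~\ref{l:rigid} give
\[
\Prob\{\theta(1-C_1\delta_t)\ge v\}\le100\,e^{-v+2UZ},\qquad0\le v\le\theta .
\]
This also holds when $B_{t-1}=0$. The conditional expectation of $e^{\theta(1-C_1\delta_t)}$ is therefore at most $1+100\theta e^{2UZ}\le e^{3UZ}$. Iterate over $t$.

(c) Fix $t>w$ and condition in the same way. The matrices $\omega_u\pi_{t,u}B_{t-1}\pi_{t,u}'^T$ are independent, and they have mean zero because $B_{t-1}\one=0$. For independent centered Hilbert space variables with $\|\xi_u\|\le\omega_u$, Pinelis' inequality \cite[Theorem 3.5]{pin} states that
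\[
\Prob\Bigl\{\Bigl\|\sum_u\xi_u\Bigr\|\ge x\Bigr\}\le2\exp\Bigl\{-\frac{x^2}{2\sum_u\omega_u^2}\Bigr\}.
\]
Here $\sum_u\omega_u^2\le1/(\kappa^2U)$. So the conditional expectation of $\exp\{\kappa^2U\lambda_t^2/4\}$ is at most $3$. Iterate over the two layers and apply Jensen's inequality.
\end{proof}

Suppose that $Z\le S$. On the event $\Delta\ge8\log S$, part (a) gives $|R|\le S^{-3}(\lambda_{w+1}^2+\lambda_{w+2}^2)$. Part (c) then yields
\begin{equation}\label{e:bulk}
\Ex\bigl[e^{mS|R|};\ \Delta\ge8\log S\bigr]\le9^{4/(\kappa S)^2}=1+o(1).
\end{equation}

\subsection{Proof of the theorem}

Take $b=\lfloor\eps S/(\log S)^2\rfloor$ and $j=\lceil(2/\kappa)\log S\rceil$. Let $w$ be the largest integer for which $T\le(\log(b/3)-1)/\eps$. Let $Z$ be the largest multiple of $b$ for which \eqref{e:states} is at most $S$. Since $\eps\le\kappa/16$,
\[
T\sim\frac{\log S}\eps,\qquad\frac{\log S}{4\eps}\le w=S^{o(1)} .
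\]
Also $bj=o(S)$ and $bw=o(S)$, so the layers use all but $o(S)$ of the states. Hence $Z=S^{1-o(1)}$ and
\begin{equation}\label{e:wtheta}
(1-o(1))r\le w\theta\le r,\qquad wUZ=o(r).
\end{equation}
The support of one block has null probability at most $3/b$. As in \eqref{e:sep}, every source in the prior belongs to $\mathcal Q_n$.

Fix $\tau'\in(\max\{\tau,\frac12\},1)$ and let $N=\lfloor\tau'r/\log S\rfloor$. Then $NT\ge n$ and $N\le mS$. By \eqref{e:bulk}, the event $\Delta\ge8\log S$ contributes at most $1+o(1)$ to the right side of \eqref{e:second}.

On the complementary event $Se^{-\Delta/8}\ge1$, so
\[
0\le1+R\le1+2Ze^{-\Delta/2}\le3Se^{-\Delta/8}.
\]
Since $\eps\le\eps_0\le1/(64C_1)$,
\[
C_1\theta\le\frac{C_1r}w\le\frac{4C_1\eps r}{\log S}\le\frac N8 .
\]
By Proposition~\ref{p:corr}(b) and \eqref{e:wtheta}, this event contributes at most
\[
(3S)^N\,\Ex e^{-C_1\theta\Delta}\le e^{(\tau'-1+o(1))r}\to0 .
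\]
The second moment in \eqref{e:second} is thus $1+o(1)$, and \eqref{e:lecam} completes the proof. \qed

\section{Proof of Theorem~\ref{t:small}}\label{x:small}

\subsection{The case $\tau<1$}

Theorem~\ref{t:strong} covers those $S$ for which $\eps>(\log S)^{-6}$, so assume $\eps\le(\log S)^{-6}$. Take
\[
b=\lceil\log S\rceil,\qquad w=\lceil(\log S)^2\rceil,\qquad j=\lceil(2/\kappa)\log(1/\eps)\rceil .
\]
Every word of length $j$ then has null probability at most $\eps$. Modify the source of Section~\ref{s:worst} in two ways.
\begin{itemize}
\item Each block begins with $j$ extra null letters, so now $T=3j+k(w+2)$. If this word lies in a fixed lexicographic initial segment of probability $\rho$, the block continues as before. Otherwise it is completed with null letters.
\item In the last stage, the law $\ell_cP$ is replaced by $(b-\ell_c)P/(b-1)$.
\end{itemize}
Only $O(bj+T)=S^{o(1)}$ states lie outside the layers. Choosing $Z$ as large as possible again gives \eqref{e:wtheta}.

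By Lemma~\ref{l:rw}, the support of a block misses null probability at least $\rho(1/b-2\eps)$. Choose the smallest available $\rho$ with $\lfloor n/T\rfloor\rho(1/b-2\eps)\ge n\eps$. Such a value exists and satisfies $\rho\sim b\eps T$, because $b\eps T\to0$ and $\rho$ can be adjusted in steps of at most $\eps$. By \eqref{e:supp}, all the sources belong to $\mathcal Q_n$.

The modifications replace $R$ by $\rho R/(b-1)^2$. With $N=\lceil n/T\rceil$, the second moment is therefore at most
\[
\Ex\exp\{(\tau+o(1))\,r|R|/b\}.
\]
Since $r/b\le mS$, the event $\Delta\ge8\log S$ contributes at most $1+o(1)$, by \eqref{e:bulk}. Its complement has probability at most
\[
e^{8C_1\theta\log S}\,\Ex e^{-C_1\theta\Delta}\le e^{-(1-o(1))r},
\]
because $\theta\le r/w$. As $|R|\le b$, the complement contributes $o(1)$. Apply \eqref{e:lecam}.

\subsection{The case $\tau>1$}

Reject if $\sup_{Q\in\mathcal U_S}Q(x)\ge e^yP(x)$, where $y=(1+\tau)r/2$. By \eqref{e:markov}, $P_M\to0$.

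Fix a next-state function. Let $N_s=\sum_aN_{sa}$, and define the concave functions
\[
g_{sa}(\lambda)=\lambda N_{sa}-N_sp_a(e^\lambda-1).
\]
Every source with this next-state function satisfies $\log(Q/P)\le\sum_{s,a}\sup g_{sa}$. For any fixed array $(\lambda_{sa})$ we have $\Ex_P\exp\{\sum_{s,a}g_{sa}(\lambda_{sa})\}\le1$. Indeed, each step contributes a factor whose conditional mean has the form $(1+v)e^{-v}\le1$.

For a fixed $\eta>0$, let $\Lambda$ consist of $0$ and the numbers $\pm(1+\eta)^i/n$, $i\ge0$, of modulus at most $\log(nm/\kappa)$. We claim that
\[
\sup g_{sa}\le1+(1+\eta)\max_\Lambda g_{sa}.
\]
If $N_{sa}>0$, the maximizer $\lambda^*$ lies in $[-\log n,\log(m/\kappa)]$. If $N_{sa}=0$, then $\lambda^*=-\log n$ comes within $1$ of the supremum. If $|\lambda^*|\le1/n$, then $\sup g_{sa}\le\lambda^*(N_{sa}-N_sp_a)\le1$. Otherwise $\Lambda$ has a point between $\lambda^*/(1+\eta)$ and $\lambda^*$, and the claim follows from concavity and $g_{sa}(0)=0$.

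A union bound now gives
\[
P_F\le F\,|\Lambda|^{mS}\exp\{-(y-mS)/(1+\eta)\}.
\]
Here $\log|\Lambda|=\log\log(nm)+O(1)$ or less, which is $o(\log S)$. By \eqref{e:F}, $P_F\to0$ when $\eta$ is small. \qed

\section{Proofs of Theorem~\ref{t:hlow} and Theorem~\ref{t:hup}}\label{x:hmm}

\subsection{Proof of Theorem~\ref{t:hlow}}

We use a sum of three random tables, analyzed by the peeling argument familiar from hashing \cite{mwhc}. Put
\[
T=7j+3+\lceil1/\eps\rceil,\qquad b=\lceil3^7e^{2\eps T}\rceil,\qquad V=\lfloor S/(48bj)\rfloor .
\]
Then $b=O(S^{14\eps/H_\infty})$ and $V\to\infty$. Let $g_1,g_2,g_3:\mathbb Z_V\times[m]\times\mathbb Z_V\to\mathbb Z_b$ be tables.

A block begins with $\lceil1/\eps\rceil$ null letters and with a running sum equal to zero. For $t=1,2,3$, the source does the following.
\begin{enumerate}
\item It draws $v_t\in\mathbb Z_V$ uniformly and writes it.
\item In a single transition, it emits a null letter $a_t$, draws $v'_t\in\mathbb Z_V$ uniformly, adds $g_t(v_t,a_t,v'_t)$ to the sum, and forgets $v_t$.
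\item It writes $v'_t$.
\end{enumerate}
Finally it writes the sum. Each $v_t$ is drawn on the preceding transition. The source never holds more than one element of $\mathbb Z_V$, so its number of states is at most
\[
3bV(6j+1)+3bj+\lceil1/\eps\rceil\le S .
\]
The support of a block has null probability at most $V^6(3/V)^6(3/b)\le e^{-2\eps T}$. Since $n\ge S\ge T$, \eqref{e:supp} shows that the source belongs to $\mathcal Q_n$.

Draw all table entries independently and uniformly. The addresses $(v_t,a_t,v'_t)$ are independent of each other and of the tables. Each value of an address has probability at most $\mu=1/(\kappa mV^2)$. Consider $N=\lfloor1/(50\mu)\rfloor$ blocks. Call a nonempty set of blocks \emph{closed} if every table entry that it uses is used by at least two of its members.

If no set is closed, the blocks can be ordered so that each uses an entry that no earlier block uses. Given the addresses, the $N$ sums are then i.i.d.\ uniform. Replacing the sums by independent uniform numbers would give the output law $P$. Hence $d_{TV}(\bQ,P)$ is at most the probability that a closed set exists.

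In a closed set of $i\ge2$ blocks, at least $i/2$ of the addresses in each table repeat an earlier one. For a given set and table this has probability at most $2^i(i\mu)^{i/2}$. Therefore
\[
d_{TV}(\bQ,P)\le\sum_{i=2}^N\Bigl(\frac{eN}i\Bigr)^i8^i(i\mu)^{3i/2}
=\sum_{i=2}^N(8eN\mu)^i(i\mu)^{i/2}\le\sum_{i\ge2}2^{-i}i\mu\to0 .
\]
For a small enough $c(\kappa)$, the hypothesis implies $n\le N/\eps\le NT$. Apply \eqref{e:lecam}. \qed

\subsection{Proof of Theorem~\ref{t:hup}(a)}

Relabel the states so that $s_0=1$. Group the pairs consisting of an output and a state path by their counts of triples $(s,a,s')$. Every source gives equal probability to all members of a group, so this probability is at most the reciprocal of the size of the group. Hence
\[
\sum_x\sup_{Q\in\mathcal H_S}Q(x)\le\binom{n+mS^2}{mS^2}\le e^{n\eps/4}
\]
if $C$ is large. Reject when $\sup_QQ(x)\ge e^{n\eps/2}P(x)$. Then $P_F\le e^{-n\eps/4}$, and \eqref{e:markov} gives $P_M\le e^{-n\eps/4}$. \qed

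\subsection{Proof of Theorem~\ref{t:hup}(b)}

\begin{proposition}\label{p:code}
Fix $m$, $h\in(0,1)$ and $\alpha>1+h$, and let $n\ge S^\alpha$. There is a probability measure $W$ on $[m]^n$ such that, uniformly in $x$ and in $Q\in\mathcal H_S$,
\[
-\log W(x)\le-\frac{1+o(1)}h\log Q(x)+o(n).
\]
\end{proposition}

\begin{proof}
Let $l=\lceil\sqrt{\log S}\rceil$, $g=\lceil\log S\rceil$ and $d=\lceil S^h\rceil$. Cut $x$ into frames, each consisting of $g$ words of length $l$. The leftover letters are assigned uniform probabilities, at a cost of $o(n)$.

A \emph{dictionary} gives, for each position $i\le g$ and each state, a list of $d$ pairs (word, next state). The logarithm of the number of dictionaries is $S^{1+h+o(1)}=o(n)$. Define $W$ by choosing a dictionary uniformly and generating each frame as follows. Start from a uniform state. At each position, with probability $1/2$ choose a pair uniformly from all $m^lS$ pairs. Otherwise choose entry $\iota\le d$ of the current list, with probability proportional to $\iota^{-1/h}$. Output the word and move to the next state.

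Fix $Q$ and a frame $y=(y_1,\dots,y_g)$ of positive probability. Let $Q_s$ be the law of the source started at $s$, and let $s_0$ maximize $Q_s(y)$. Let $q_s^{(l)}$ be the law of the pair (word, next state) after $l$ steps from $s$. Let $\nu_{i,s}$ be this law conditioned on the output being $y_i,\dots,y_g$. For the states $s_i$ generated by these conditional laws, the chain rule gives
\begin{equation}\label{e:chain}
\sum_{i=1}^g\Ex D\bigl(\nu_{i,s_{i-1}}\,\|\,q^{(l)}_{s_{i-1}}\bigr)=-\log Q_{s_0}(y).
\end{equation}

We use the following sampling lemma \cite{har,le}. From an infinite i.i.d.\ sequence with law $q$, one can select an index $\iota$ such that the selected term has law $\nu$ and $\Ex\log\iota\le D(\nu\|q)+O(1)$. For each $(i,s)$, draw an independent infinite sequence with law $q_s^{(l)}$. The first $d$ terms of these sequences form a random dictionary. Apply the lemma at positions $1,\dots,g$ in turn.

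If $\iota\le d$, then $W$ generates the selected pair at a log-probability cost of at most $h^{-1}\log\iota+O_h(1)$. If $\iota>d$, it generates the pair by the uniform choice, at cost $\log(2m^lS)\le(1+o(1))h^{-1}\log\iota$. By \eqref{e:chain}, the expected cost of the frame is at most
\[
-\frac{1+o(1)}h\log Q_{s_0}(y)+\log S+O_h(g).
\]
The last two terms are $o(gl)$. Sum over the frames and use $Q(x)\le\prod_y\max_sQ_s(y)$. Some dictionary achieves at most the expected total cost, and this proves the proposition.
\end{proof}

Choose $h\in(0,1)$ with $1-\eps/H(p)<h<\alpha-1$, and a small $\eta>0$. Reject if $-\log P(x)>n(H(p)+\eta)$ or if $W(x)\ge e^{\eta n}P(x)$. The law of large numbers and Markov's inequality give $P_F\to0$.

Let $Q\in\mathcal Q_n$. By \eqref{e:markov}, $\log(Q/P)\ge(1-\eta)n\eps$ except with $Q$-probability at most $e^{-\eta n\eps/2}$. Suppose that this inequality holds and that the first rejection condition fails. Proposition~\ref{p:code} gives
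\[
\log\frac{W(x)}{P(x)}\ge\frac nh\Bigl((1-\eta)\eps-(1-h)(H(p)+\eta)\Bigr)-o(n).
\]
For small $\eta$ this exceeds $\eta n$, so the test rejects. Hence $P_M\to0$. \qed

\begin{thebibliography}{99}
\bibitem{pan} L. Paninski, ``A coincidence-based test for uniformity given very sparsely sampled discrete data,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{hm} D. Huang and S. Meyn, ``Generalized error exponents for small sample universal hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013. arXiv:1204.1563.
\bibitem{hoe} W. Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol. 36, 1965.
\bibitem{ziv88} J. Ziv, ``On classification with empirically observed statistics and universal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, 1988.
\bibitem{ziv90} J. Ziv, ``Compression, tests for randomness and estimating the statistical model of an individual sequence,'' in \emph{Sequences}, Springer, 1990.
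\bibitem{gut} M. Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.
\bibitem{zm} J. Ziv and N. Merhav, ``Estimating the number of states of a finite-state source,'' \emph{IEEE Trans. Inf. Theory}, vol. 38, 1992.
\bibitem{vv} G. Valiant and P. Valiant, ``An automatic inequality prover and instance optimal identity testing,'' \emph{SIAM J. Comput.}, vol. 46, 2017.
\bibitem{dgpp} I. Diakonikolas, T. Gouleakis, J. Peebles and E. Price, ``Sample-optimal identity testing with high probability,'' \emph{ICALP}, 2018.
\bibitem{gp} S. Gupta and E. Price, ``Sharp constants in uniformity testing via the Huber statistic,'' \emph{COLT}, 2022.
\bibitem{dang} T. Dang, W. McKelvie, P. Valiant and H. Wang, ``Improving Pearson's chi-squared test: hypothesis testing of distributions -- optimally,'' arXiv:2310.09408.
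\bibitem{kip} A. Kipnis, ``Sharp lower bound on the minimax risk for multinomial uniformity testing via a conditional central limit theorem,'' arXiv:2607.05223.
\bibitem{ddg} C. Daskalakis, N. Dikkala and N. Gravin, ``Testing symmetric Markov chains from a single trajectory,'' \emph{COLT}, 2018.
\bibitem{cb} Y. Cherapanamjeri and P. L. Bartlett, ``Testing symmetric Markov chains without hitting,'' \emph{COLT}, 2019.
\bibitem{fw} S. Fried and G. Wolfer, ``Identity testing of reversible Markov chains,'' \emph{AISTATS}, 2022.
\bibitem{it} Y. Ishigami and S. Tani, ``VC-dimensions of finite automata and commutative finite automata with $k$ letters and $n$ states,'' \emph{Discrete Appl. Math.}, vol. 74, 1997.
\bibitem{kea} M. Kearns, Y. Mansour, D. Ron, R. Rubinfeld, R. Schapire and L. Sellie, ``On the learnability of discrete distributions,'' \emph{STOC}, 1994.
\bibitem{hjw} Y. Han, T. Jiang and Y. Wu, ``Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes,'' \emph{COLT}, 2024.
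\bibitem{gia} G. Giapitzakis, K. Fountoulakis, E. Nichani and J. D. Lee, ``On the statistical query complexity of learning semiautomata: a random walk approach,'' preprint, 2025.
\bibitem{pis} G. Pisier, ``Quantum expanders and geometry of operator spaces,'' \emph{J. Eur. Math. Soc.}, vol. 16, 2014.
\bibitem{hh} T. S. Han and M. Hoshi, ``Interval algorithm for random number generation,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\bibitem{ay} H. Araki and S. Yamagami, ``An inequality for Hilbert--Schmidt norm,'' \emph{Comm. Math. Phys.}, vol. 81, 1981.
\bibitem{bc} C. Bordenave and B. Collins, ``Eigenvalues of random lifts and polynomials of random permutation matrices,'' \emph{Ann. of Math.}, vol. 190, 2019.
\bibitem{fjrst} J. Friedman, A. Joux, Y. Roichman, J. Stern and J.-P. Tillich, ``The action of a few permutations on $r$-tuples is quickly transitive,'' \emph{Random Structures Algorithms}, vol. 12, 1998.
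\bibitem{pin} I. Pinelis, ``Optimum bounds for the distributions of martingales in Banach spaces,'' \emph{Ann. Probab.}, vol. 22, 1994.
\bibitem{mwhc} B. Majewski, N. Wormald, G. Havas and Z. Czech, ``A family of perfect hashing methods,'' \emph{Comput. J.}, vol. 39, 1996.
\bibitem{har} P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{le} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\end{thebibliography}
\end{document}
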